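\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frm}{\mathfrak{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Second powers and Gorenstein complexes]
{On Cohen--Macaulay second powers and Gorenstein complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rinaldo, Terai and Yoshida proved that a simplicial complex $\Delta$ is
Gorenstein if $S/I_\Delta^2$ is Cohen--Macaulay over every field.
We give a short proof of their theorem, including its quasi-Buchsbaum
version and the two combinatorial conditions that accompany it.
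The proof rests on one observation: over the subring generated by the
squares of the variables, $S/I_\Delta^2$ is a direct sum of
Stanley--Reisner rings.
Finally, we show that Cohen--Macaulayness over a single field gives
Gorensteinness over that field, which answers a question of the same authors.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Terai and Trung \cite{TeTr} showed that only complete intersections occur
among the Stanley--Reisner ideals with a Cohen--Macaulay power of exponent
at least three. For the exponent two there are further examples, beginning
with the pentagon. They are listed in \cite{MiT1} and \cite{TrTu} for
complexes of dimension one and two, and characterized in \cite{HoT} for
edge ideals. In general one has the following theorem of Rinaldo, Terai and
Yoshida.

\begin{thm}[{\cite[Theorem 0.1]{RTY}}] \label{Main}
Let $\Delta$ be a simplicial complex with vertex set $[n]$, and let
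$I_\Delta\subseteq S=K[x_1,\ldots,x_n]$ be its Stanley--Reisner ideal.
If $S/I_\Delta^2$ is Cohen--Macaulay for every field $K$, then$:$
\begin{enumerate}
\item $\Delta$ is Gorenstein over every field.
\item The $1$-skeleton of each link of positive dimension has diameter at
most $2$.
\item Given nonfaces $F_1,F_2,F_3$ of $\Delta$, there are nonfaces $G_1,G_2$
with $G_1\cup G_2\subseteq F_1\cup F_2\cup F_3$ and
$G_1\cap G_2\subseteq F_1\cap F_2\cap F_3$.
\end{enumerate}
\end{thm}

The proof of (1) in \cite{RTY} combines several earlier results.
It transfers the hypothesis to the radical by \cite{HTT} and to the links by
localization. It then determines the one-dimensional links, using the
triangle criterion for edge ideals, the description of locally complete
intersection graphs in \cite{TY}, and the diameter theorem of \cite{MiT1},
which depends on Takayama's formula \cite{Ta}. It ends with the
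characterization of Gorenstein complexes by their one-dimensional links.
The quasi-Buchsbaum version also needs the multiplication maps in Takayama's
formula.

Our purpose is to give a proof that needs none of these results.
We sort the monomials of $S/I_\Delta^2$ by the parities of their exponents.
This gives a splitting
\[
S/I_\Delta^2\;\cong\;\bigoplus_{U\subseteq[n]}K[\Sigma_U]
\qquad\text{over }K[x_1^2,\ldots,x_n^2]
\]
into Stanley--Reisner rings, after which textbook facts about squarefree
ideals suffice. The summands with $|U|\le1$ show that $\Delta$ is
Cohen--Macaulay. Those with $|U|=2$ give (2). Those with $|U|=3$ show that a
face of codimension one lies in at most two facets. The purity of all the
summands gives (3).

Let us say what we take from earlier work. Sorting exponents modulo an
integer is the standard way of decomposing the Frobenius push-forward of a
monomial ring. The $\Sigma_U$ are Takayama's degree complexes for vectors in
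$\{0,1\}^n$. Their Cohen--Macaulayness was derived from his formula by Minh
and Trung \cite[Theorems 1.6 and 2.1]{MiT2}, and the way we bound the
diameter by means of two stars is theirs. Multiplying by a variable in the
quasi-Buchsbaum case, and changing the field by means of the Euler
characteristic, are ideas of \cite{RTY}. Lemma \ref{Cone} is a direct proof
of the part we need of the criterion by one-dimensional links in
\cite[Chapter II, Theorem 5.1]{St}.

\par\vspace{2mm}
The paper is arranged as follows. Section 1 states the standard facts that we
use. Section 2 contains the whole proof of Theorem \ref{Main}. Part (1) is
proved there in the following form, which includes \cite[Theorem 2.1]{RTY}.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Gor}.}
Assume that $S/I_\Delta^2$ is Cohen--Macaulay for every field, or that
$\dim\Delta\ge2$ and $S/I_\Delta^2$ is quasi-Buchsbaum for every field.
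Then $\Delta$ is Gorenstein over every field.

\par\vspace{2mm}
Section 3 is a supplement and is not needed for these theorems. It answers
\cite[Question 2.8]{RTY}. To our knowledge, the answer was known only in
special cases, such as characteristic $2$ and the classes of ideals mentioned
in the first paragraph.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Fixed}.}
If $S/I_\Delta^2$ is Cohen--Macaulay for one field $K$, then $\Delta$ is
Gorenstein over $K$.

\section{Preliminaries}

This section collects notation and three classical facts.
General references are \cite{BH,St}.

\subsection{Simplicial complexes}
A \textit{complex} $\Sigma$ is a family of subsets of $[n]$, called
\textit{faces}, that is closed under taking subsets.
Put $x_F=\prod_{i\in F}x_i$, $I_\Sigma=(x_F: F\notin\Sigma)$ and
$K[\Sigma]=S/I_\Sigma$. We allow the \textit{void} complex, which has no
faces and whose ring is zero. It differs from $\{\emptyset\}$, for which
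$\rH_{-1}(\{\emptyset\};K)=K$. We write
\[
\st_\Sigma E=\{F: F\cup E\in\Sigma\},\qquad
\link_\Sigma E=\{F\in\st_\Sigma E: F\cap E=\emptyset\}.
\]
Both are void if $E\notin\Sigma$.

A \textit{ridge} of a pure complex is a facet with one vertex removed.
A pure complex is \textit{strongly connected} if any two facets are joined by
a sequence of facets in which consecutive members share a ridge. It is a
\textit{pseudomanifold} if, in addition, each ridge lies in exactly two
facets. This includes $\{\emptyset\}$.

Throughout, $\Delta$ is a complex of dimension $d-1$ with vertex set $[n]$,
and $I=I_\Delta$. A \textit{nonface} is a subset of $[n]$ that is not in
$\Delta$.

\subsection{Local cohomology}
Put $\frm=(x_1,\ldots,x_n)$. The ring $S/I^2$ is Cohen--Macaulay if
$H^i_\frm(S/I^2)=0$ for $i<d$. It is \textit{quasi-Buchsbaum} if these
modules are annihilated by $\frm$. Being Artinian, they are then
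finite-dimensional over $K$.

\par\vspace{2mm}\noindent
{\bf (A)} (Hochster's formula \cite[Theorem 5.3.8]{BH}.)
Let $\mathbf a\in\mathbb Z^n$ have support $E$. If $\mathbf a\le\mathbf 0$
and $E\in\Sigma$, then
\[
\dim_K H^i_\frm(K[\Sigma])_{\mathbf a}
=\dim_K\rH_{i-|E|-1}(\link_\Sigma E;K).
\]
All other graded components vanish.

\subsection{Cohen--Macaulay and Gorenstein complexes}
We call $\Delta$ Cohen--Macaulay or Gorenstein over $K$ when $K[\Delta]$ has
that property.

\par\vspace{2mm}\noindent
{\bf (B)} (\cite[Corollary 5.3.9]{BH}, \cite[Section 11]{Bj}.)
If $\Delta$ is Cohen--Macaulay over $K$, then the link $L$ of each face,
the empty one included, is pure and strongly connected, and
$\rH_j(L;K)=0$ for $j<\dim L$.

\par\vspace{2mm}\noindent
{\bf (C)} (Cones over homology spheres are Gorenstein
\cite[Theorem 5.6.1]{BH}.)
Let $C$ be contained in all facets of $\Delta$. If the link $L$ of each face
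containing $C$ has the reduced homology over $K$ of a sphere of dimension
$\dim L$, then $\Delta$ is Gorenstein over $K$.

\section{Splitting of the second power and Gorensteinness}

The goal of this section is to prove Theorem \ref{Main} together with the
next theorem.

\begin{thm} \label{Gor}
Assume that $S/I^2$ is Cohen--Macaulay for every field, or that $d\ge3$ and
$S/I^2$ is quasi-Buchsbaum for every field. Then $\Delta$ is Gorenstein over
every field.
\end{thm}

For $U\subseteq[n]$ define the complex
\[
\Sigma_U=\{F\subseteq[n]: x_Ux_F^2\notin I^2\}.
\]
Since $I^2$ is generated by the products $x_{G_1}x_{G_2}$ for nonfaces
$G_1,G_2$, we have
\begin{equation} \label{Rule}
F\notin\Sigma_U\iff
\text{there are nonfaces $G_1,G_2\subseteq F\cup U$ with
$G_1\cap G_2\subseteq F$.}
\end{equation}
Taking $G_1=G_2=F$ shows that $\Sigma_U\subseteq\Delta$. If $F\in\Delta$,
every nonface inside $F\cup U$ meets $U\setminus F$. Hence
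\begin{equation} \label{One}
F\in\Delta,\ \ |U\setminus F|\le1\quad\Longrightarrow\quad F\in\Sigma_U.
\end{equation}
In particular, $\Sigma_\emptyset=\Sigma_{\{1\}}=\Delta$.

\begin{lemma} \label{Split}
Put $y_i=x_i^2$ and $T=K[y_1,\ldots,y_n]$. Let $M_U$ be the $T$-submodule of
$S/I^2$ generated by $x_U$. Then $S/I^2=\bigoplus_{U\subseteq[n]}M_U$, and
$M_U$ is isomorphic to the Stanley--Reisner ring of $\Sigma_U$ in the
variables $y_i$. Consequently
\begin{equation} \label{LC}
H^i_\frm(S/I^2)\cong\bigoplus_{U\subseteq[n]}H^i_{(y_1,\ldots,y_n)}(M_U).
\end{equation}
\end{lemma}

\begin{proof}
Each monomial of $S$ is uniquely of the form $x_Uy^{\mathbf a}$. As $I^2$ is
a monomial ideal, the sum is direct, and the annihilator of $M_U$ is spanned
by the $y^{\mathbf a}$ with $x_Uy^{\mathbf a}\in I^2$. The generators of
$I^2$ have all exponents at most $2$, so this condition depends only on the
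support of $\mathbf a$. It says that the support is not in $\Sigma_U$.
Finally, \eqref{LC} holds because $(y_1,\ldots,y_n)S$ has radical $\frm$.
\end{proof}

To treat both cases of Theorem \ref{Gor} at once, call a set $E$
\textit{admissible} if $S/I^2$ is Cohen--Macaulay or $E\ne\emptyset$.

\begin{lemma} \label{Summands}
Let $S/I^2$ be quasi-Buchsbaum for the field $K$.
\begin{enumerate}
\item $\Delta$ is Cohen--Macaulay over $K$.
\item If $E\in\Sigma_U$ is admissible, then
$\rH_j(\link_{\Sigma_U}E;K)=0$ for $j<d-|E|-1$.
\item If $E\in\Sigma_U$ is admissible, then $E$ lies in a facet $F$ of
$\Delta$ with $|U\setminus F|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Sigma_\emptyset=\Sigma_{\{1\}}=\Delta$, multiplication by $x_1$
maps $M_\emptyset$ isomorphically onto $M_{\{1\}}$. It is therefore injective
on the summand of \eqref{LC} with $U=\emptyset$, which is the $i$th local
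cohomology of $K[\Delta]$. For $i<d$ it is also zero, so this summand
vanishes.

(2) Otherwise, by (A), the module \eqref{LC} would be nonzero for
$i=j+|E|+1<d$, and even infinite-dimensional if $E\neq\emptyset$.

(3) Let $F\supseteq E$ be a facet of $\Sigma_U$. Its link is $\{\emptyset\}$,
so (2) with $j=-1$ forces $|F|\ge d$. Thus $F$ is a facet of $\Delta$.
If $u,u'\in U\setminus F$ were distinct, the nonfaces $F\cup\{u\}$ and
$F\cup\{u'\}$ would contradict \eqref{Rule}.
\end{proof}

\begin{lemma} \label{Links}
Let $S/I^2$ be quasi-Buchsbaum for the field $K$, and let
$L=\link_\Delta E$ for an admissible face $E$.
\begin{enumerate}
\item Among any three vertices of $L$, two are adjacent.
\item If $\dim L\ge1$, any two vertices of $L$ are at distance at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ consist of two or three vertices of $L$. A nonface inside $E\cup U$
contains at least two elements of $U$, so any two such nonfaces share an
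element of $U$. Hence $E\in\Sigma_U$ by \eqref{Rule}. Moreover,
\begin{equation} \label{Stars}
\link_{\Sigma_U}E=\bigcup_{u\in U}\st_L(U\setminus\{u\}).
\end{equation}
Here $\subseteq$ is Lemma \ref{Summands}(3) for the faces containing $E$,
and $\supseteq$ is \eqref{One}.

If $|U|=3$, some $U\setminus\{u\}$ is an edge of $L$, because the left side
is not void. If $|U|=2$ and $\dim L\ge1$, the left side is connected by
Lemma \ref{Summands}(2), so the stars of the two vertices have a vertex in
common.
\end{proof}

\begin{lemma} \label{Cone}
Assume that, for the field $K$, the ring $S/I^2$ is Cohen--Macaulay, or is
quasi-Buchsbaum with $d\ge3$. Then there is a set $C$, contained in all
facets of $\Delta$, such that the link of every face containing $C$ is a
pseudomanifold.
\end{lemma}

\begin{proof}
By Lemma \ref{Summands}(1) and (B), all links in $\Delta$ are pure and
strongly connected. Faces with at least $d-2$ elements are admissible.
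By Lemma \ref{Links}(1), each ridge lies in at most two facets.
For a facet $F$ put
\[
C(F)=\{v\in F: \text{$F$ is the only facet containing
$F\setminus\{v\}$}\}.
\]
It suffices to show that $C(F)$ does not depend on $F$, for then its common
value $C$ is as required. By strong connectedness, we need only prove
$C(F)\subseteq C(F')$ for distinct facets $F,F'$ sharing a ridge.

Let $v\in C(F)$. The shared ridge is not $F\setminus\{v\}$, so we can write
$F=E\cup\{v,a\}$ and $F'=E\cup\{v,b\}$ with $|E|=d-2$. In the graph
$\link_\Delta E$, the only neighbor of $a$ is $v$, and the only neighbors of
$v$ are $a$ and $b$. By Lemma \ref{Links}(2), every vertex is within distance
$2$ of $a$, so the graph is the path $a,v,b$. Thus $v$ is the only neighbor
of $b$, that is, $v\in C(F')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gor}]
Take $C$ from Lemma \ref{Cone}. Let $L$ be the link of a face containing $C$,
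and put $e=\dim L$. Since $L$ is a pseudomanifold, its only nonzero reduced
$e$-cycle over $\FF_2$ is the sum of all its facets. By Lemma
\ref{Summands}(1) and (B), the reduced homology of $L$ over each field is
concentrated in degree $e$. The reduced Euler characteristic
$\widetilde\chi(L)$ is the same for all fields, so for every $K$
\[
\dim_K\rH_e(L;K)=|\widetilde\chi(L)|=\dim_{\FF_2}\rH_e(L;\FF_2)=1 .
\]
Now (C) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) is contained in Theorem \ref{Gor}, and part (2) is Lemma
\ref{Links}(2). For (3), put $E=F_1\cap F_2\cap F_3$ and
$U=F_1\cup F_2\cup F_3$. If no suitable $G_1,G_2$ exist, then $E\in\Sigma_U$
by \eqref{Rule}. Lemma \ref{Summands}(3) gives a facet $F\supseteq E$ of
$\Delta$ with $|U\setminus F|\le1$. Each nonface $F_i$ meets $U\setminus F$,
so the three have a common element outside $F$. This contradicts
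$E\subseteq F$.
\end{proof}

The following example, taken from \cite[Example 2.7]{RTY}, shows where the
hypothesis $d\ge3$ enters.

\begin{exam}
Let $\Delta$ be the path with edges $\{1,2\},\{2,3\},\{3,4\}$. It is not
Gorenstein, although $S/I^2$ is Buchsbaum \cite[Example 2.9]{TY}.
Here $\Sigma_{\{1,4\}}$ consists of two disjoint edges, so the empty face is
not admissible. Accordingly, $C(\{1,2\})=\{2\}$ differs from
$C(\{2,3\})=\emptyset$.
\end{exam}

\section{Gorensteinness over a fixed field}

In Section 2 a second field was used only in the comparison of Euler
characteristics. In this section we replace that step by constructing an
orientation.

\begin{thm} \label{Fixed}
If $S/I^2$ is Cohen--Macaulay for one field $K$, then $\Delta$ is Gorenstein
over $K$.
\end{thm}

We use the nerve theorem \cite[Theorem 10.6]{Bj}: if a finite complex is
covered by subcomplexes all of whose intersections are contractible or have
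no vertex, then it is homotopy equivalent to the nerve of the cover.
For two-dimensional complexes, the unions of three stars that appear below
were studied in \cite{TrTu}. The second half of the next proof is a cochain
version of Barmak's observation \cite{Ba} that the independence complex of a
triangle-free graph is homotopy equivalent to a suspension, and so has
torsion-free first homology.

\begin{lemma} \label{H1}
Let $S/I^2$ be Cohen--Macaulay for the field $K$, and let $L$ be a link in
$\Delta$ with $\dim L\ge2$. Then $H^1(L;\FF_2)=0$.
\end{lemma}

\begin{proof}
Let $z$ be a $1$-cocycle on $L$ with values in $\FF_2$.

\begin{description}
\item[Claim] If $a,b,c$ are pairwise adjacent, then $z(ab)+z(bc)+z(ca)=0$.
\end{description}

We may assume that $U=\{a,b,c\}$ is not a face of $L$. Let $X$ be the union
of the stars in $L$ of the edges $ab$, $bc$, $ca$. By \eqref{Stars} and Lemma
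\ref{Summands}(2), we have $\rH_1(X;K)=0$. Each star is a cone, and the
intersection of two of them is a cone whose apex is the common vertex of the
two edges. If the three stars had no common vertex, the nerve theorem would
make $X$ homotopy equivalent to a circle. So they have a common vertex $w$,
and $w\notin U$ because $U\notin L$. Adding the cocycle relations on the
faces $wab$, $wbc$, $wca$ proves the claim.

\par\vspace{2mm}
Fix a vertex $v$ of $L$. Let $A$ consist of $v$ and its neighbors, and let
$B$ be the set of remaining vertices. By Lemma \ref{Links}(1), any two
vertices of $B$ are adjacent. Fix $v'\in B$ if $B\neq\emptyset$. The edges
from $v$ to the rest of $A$ and from $v'$ to the rest of $B$ form a forest,
so after adding a coboundary we may assume that $z$ vanishes on them. By the
claim, $z$ then vanishes on all edges inside $A$ and all edges inside $B$.

Call the other edges \textit{crossing}, and direct them from $A$ to $B$.
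Reading the values $0,1$ of $z$ as elements of $K$, we get a cochain $z_K$
over $K$. A triangle of $L$ has either no crossing edge or exactly two, and
in the latter case $z$ has the same value on both. Hence $z_K$ is a cocycle.
By Lemma \ref{Summands}(1) and (B), we have $H^1(L;K)=0$, so $z_K=\delta f$
for some $f$. As $z_K$ vanishes on the forest, $f$ is constant on $A$ and on
$B$. Therefore $z$ has the same value on all crossing edges. So $z$ is zero
or the coboundary of the indicator function of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fixed}]
Take $C$ from Lemma \ref{Cone}, and let $L$ be the link of a face containing
$C$. Then $L$ is a pseudomanifold, so a top-dimensional cycle on $L$ is
determined by one coefficient. By Lemma \ref{Summands}(1), (B) and (C), it
suffices to find a nonzero such cycle. For this we orient the facets of $L$
\textit{coherently}, meaning that the two facets through each ridge induce
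opposite orientations on it.

We use induction on $\dim L$. If $\dim L\le1$, then $L$ is $\{\emptyset\}$,
two points or a polygon, and the assertion is clear. Let $\dim L\ge2$.
For each vertex $v$, a coherent orientation of $\link_L\{v\}$ gives an
orientation $o_v$ of the facets containing $v$ that is coherent at all ridges
containing $v$. For an edge $vw$, the complex $\link_L\{v,w\}$ is strongly
connected. Hence there is one element $z(vw)\in\FF_2$ such that
$o_v=(-1)^{z(vw)}o_w$ on all facets containing $vw$. Comparing $o_u,o_v,o_w$
on a facet through a triangle $uvw$ shows that $z$ is a cocycle. By Lemma
\ref{H1}, $z=\delta g$ for some $g$. The orientations $(-1)^{g(v)}o_v$ then
agree wherever two of them are defined. Together they orient $L$ coherently,
since every ridge contains a vertex.
\end{proof}

This argument may apply Lemma \ref{H1} to the link of the empty face, so it
does not cover the quasi-Buchsbaum case over a single field. We leave that
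case open.

\begin{quest}
Let $d\ge3$, and let $S/I^2$ be quasi-Buchsbaum for one field $K$ of
characteristic different from $2$. Must $\Delta$ be Gorenstein over $K$?
\end{quest}

\end{document}
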